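# Smallest denominators, Euclid's algorithm and the Ramanujan–Petersson conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the error term in the Kruyswijk–Meijer formula for the sum of smallest denominators is $O(N^{1+\Theta+\varepsilon})$, where $\Theta\le 7/64$ is the Ramanujan exponent of Maass forms for $\mathrm{SL}_2(\mathbb Z)$. In mean square its exponent is exactly $1$, unconditionally. If the intervals may be translated and slightly dilated, the exponent is exactly $1+\Theta$. This gives an elementary statement equivalent to the Ramanujan–Petersson conjecture for these forms. The same method gives the error $O(N^{-1/2+\Theta+\varepsilon})$ in the Heilbronn–Porter formula for the mean length of Euclid's algorithm.

## 1. Results

Let $q(t,\delta)$ be the smallest denominator of a rational number in $(t-\delta,t]$. Put
$$S(N)=\sum_{j=1}^N q\Big(\frac jN,\frac1N\Big),\qquad E(N)=S(N)-\frac{16}{\pi^2}N^{3/2}.$$
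Kruyswijk and Meijer [KM] conjectured in 1977 that $E(N)=o(N^{3/2})$. Balazard and Martin [BM], using work of Chen and Haynes [CH], proved $E(N)\ll N^{4/3}\log^2N$. The best previous bound I know is Shparlinski's $E(N)\ll N^{29/22+\varepsilon}$ [Sh].

More generally, put
$$E(N;t,\delta)=\sum_{j=1}^N q\Big(t+\frac jN,\delta\Big)-\frac{16}{\pi^2}N\delta^{-1/2}.$$
Marklof [M] proved, without a rate, that this is $o(N\delta^{-1/2})$ when $\delta\to0$ and $N\gg1/\delta$.

Let $\Theta$ be the least $\vartheta\ge0$ such that $|\lambda(p)|\le p^\vartheta+p^{-\vartheta}$ for all primes $p$ and all Hecke–Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$. Here $\lambda(p)$ is the normalized Hecke eigenvalue. The Ramanujan–Petersson conjecture for these forms says that $\Theta=0$. Kim and Sarnak [KS] proved $\Theta\le7/64$.

**Theorem 1.** Uniformly for $N\ge1$, $t\in\mathbb R$ and $\delta>0$,
$$E(N;t,\delta)\ll_\varepsilon N^{\Theta}(N+1/\delta)^{1+\varepsilon}.$$
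In particular $E(N)\ll N^{1+\Theta+\varepsilon}\le N^{71/64+\varepsilon}$.

The asymptotic formula therefore also holds for sparse sampling, in the range $\delta^{-32/57-\varepsilon}\le N\le1/\delta$. The next two theorems show that Theorem 1 is sharp.

**Theorem 2.** Unconditionally,
$$\sum_{N\le X}E(N)^2=X^{3+o(1)},\qquad \liminf_{N\to\infty}\frac{E(N)}N\le\frac{\pi^2}{36}-1<0.$$

**Theorem 3.** Fix $0<\kappa<1$, and let $E_\kappa(N)=\sup\{|E(N;t,\delta)|:t\in\mathbb R,\ |N\delta-1|\le\kappa\}$. Then
$$\limsup_{N\to\infty}\frac{\log E_\kappa(N)}{\log N}=1+\Theta.$$
Hence the Ramanujan–Petersson conjecture for Maass forms on $\mathrm{SL}_2(\mathbb Z)$ holds if and only if $E_\kappa(N)\ll_\varepsilon N^{1+\varepsilon}$ for every $\varepsilon>0$.

This resembles the Franel–Landau criterion for the Riemann hypothesis. The proof uses the freedom in $t$ and $\delta$, and I do not claim the converse for the single sequence $E(N)$.

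The method also applies to an older problem. Write a reduced fraction as $a/N=[0;a_1,\dots,a_n]$ with $a_n\ge2$. For $0<z\le1$ define the Gauss–Kuzmin statistic
$$n_z(a/N)=\#\{1\le i\le n:[0;a_i,\dots,a_n]\le z\}.$$
Thus $n_1=n$ is the number of steps in Euclid's algorithm. Heilbronn [H] found the leading term of its mean. Porter [P] found the constant term, with error $O(N^{-1/6+\varepsilon})$, and Ustinov [U] treated all $z$. Bykovskii and Frolenkov [BF] raised the exponent $1/6$ to roughly $1/5$, the best previous result I know.

**Theorem 4.** There is a function $C(z)$ such that, for $N\ge2$,
$$\frac1{\varphi(N)}\sum_{\substack{1\le a<N\\(a,N)=1}}n_z(a/N)=\frac{12}{\pi^2}\log(1+z)\log N+C(z)+\mathcal R_z(N),$$
where, uniformly in $z$,
$$\mathcal R_z(N)\ll N^{-1/2+\Theta+\varepsilon}\le N^{-25/64+\varepsilon},\qquad \sum_{2\le N\le X}\mathcal R_z(N)^2\ll X^\varepsilon.$$

**Method.** Both problems count integer matrices of determinant $N$, with sharp conditions on the slopes of the two rows. Bounding smooth counts by norms of Hecke operators is standard; see [COU]. Our two overlap counts parallel the two kernels in Grimmelt and Merikoski [GM, Theorem 1.1], whose estimate loses a power of the smoothing scale.

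The key point here is that localizing the two slopes costs nothing, at any scale (Proposition 5). A sharp cutoff can then be replaced by logarithmically many smooth ones without changing the count.

Throughout, $\tau,\sigma,\varphi,\mu$ are the usual arithmetic functions and $e(t)=e^{2\pi it}$. The value of $\varepsilon>0$ may change from line to line.

## 2. Counting matrices by the slopes of their rows

Let $G=\mathrm{SL}_2(\mathbb R)$ and $\Gamma=\mathrm{SL}_2(\mathbb Z)$. Write $g=\begin{pmatrix}r&u\\ s&v\end{pmatrix}$. On $G^+=\{r,s>0\}$ put
$$x=u/r,\qquad y=v/s,\qquad\text{so that}\quad y-x=1/(rs).$$
Functions given in these coordinates are extended by zero to $G$. The Haar measure giving $\Gamma\backslash G$ volume $1$ is
$$dg=\frac{dx\,dr\,ds}{\zeta(2)}=\frac1{\zeta(2)}\frac{dx\,dy}{(y-x)^2}\frac{dr}r.\tag{1}$$
Let $\mathcal M_N$ be the set of integer matrices of determinant $N$, and put
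$$\Sigma_N(f)=\sum_{m\in\mathcal M_N}f(m/\sqrt N),\qquad \Delta_N(f)=\Sigma_N(f)-\sigma(N)\int_Gf.$$

The Hecke operators
$$T_N\Phi(g)=\sum_{m\in\Gamma\backslash\mathcal M_N}\Phi(mg/\sqrt N)$$
are bounded and self-adjoint on $L^2(\Gamma\backslash G)$. They commute with right translations and satisfy $T_MT_N=\sum_{d\mid(M,N)}d\,T_{MN/d^2}$.

On each nontrivial representation $\pi$ in the spectral decomposition, $T_N$ acts by $\sqrt N\lambda_\pi(N)$, where
$$|\lambda_\pi(N)|\le\tau(N)N^\Theta,\qquad \sum_{N\le X}|\lambda_\pi(N)|^2\ll X^{1+\varepsilon}(1+|c_\pi|)^\varepsilon.$$
Here $c_\pi$ is the eigenvalue of the Casimir operator $\mathcal C$. For Maass forms the second bound is Iwaniec's; see [DFI, Proposition 19.6]. For Eisenstein series, and by Deligne for holomorphic forms, $|\lambda_\pi(N)|\le\tau(N)$.

We treat individual and mean-square estimates together. Let $X\ge1$ be an integer, and take either
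$$\mathcal N=\{X\},\ \ \theta=\Theta,\qquad\text{or}\qquad \mathcal N=\{X,\dots,2X\},\ \ \theta=0.$$
Write $\|a_N\|_{\mathcal N}$ for the root mean square of $a_N$ over $N\in\mathcal N$. In both cases the spectral decomposition and Hölder's inequality give, for smooth $\Phi$ of mean zero,
$$\frac1{|\mathcal N|}\sum_{N\in\mathcal N}\|T_N\Phi\|_2^2\ll X^{1+2\theta+\varepsilon}\|\Phi\|_2^{2-\varepsilon}\big(\|\Phi\|_2+\|\mathcal C\Phi\|_2\big)^\varepsilon.\tag{2}$$

A *bump of width $w$* is a smooth function on $\mathbb R$, supported in an interval of length $O(w)$, whose $k$-th derivative is $O_k(w^{-k})$ for all $k\ge0$.

Let $R,S>0$, $Z=1/(RS)$ and $0<\xi,\eta,\omega\le1$. A *piece* is a function $f=\phi(r,s)\psi_1(x)\psi_2(y)$ with the following properties:

- $\psi_1$ and $\psi_2$ are bumps of widths $\xi Z$ and $\eta Z$.
- $\phi$ is smooth, is supported in $r\asymp R$, $s\asymp S$, and satisfies $\partial_r^i\partial_s^j\phi\ll_{i,j}(\omega R)^{-i}(\omega S)^{-j}$.
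- If $\omega<1$, then $|\log(r/s)|\ll\omega$ on the support of $\phi$.

**Proposition 5.** Let $f$ be a piece with $R,S,\xi,\eta,\omega\in[Y^{-1},Y]$. Then
$$\|\Delta_N(f)\|_{\mathcal N}\ll X^{1/2+\theta}(XY)^\varepsilon\,\omega^{-1}\Big(1+\xi\frac RS+\eta\frac SR\Big)^{1/2}\Big(Z+\frac1Z\Big)^{1/2}.$$

*Proof.* Consider the Lie algebra basis
$$U_0=\omega\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad U_1=\omega\xi\frac RS\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad U_2=\omega\eta\frac SR\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Its structure constants are bounded, since
$$[U_0,U_1]=2\omega U_1,\qquad [U_0,U_2]=-2\omega U_2,\qquad [U_1,U_2]=\omega\xi\eta U_0.$$
The operators $D_if(g)=\frac d{dt}f(e^{tU_i}g)|_{t=0}$ act on expressions in $r,s,x,y$ by
$$D_0=\omega(r\partial_r-s\partial_s),\quad D_1=\omega\xi\frac RS(s\partial_r+r^{-2}\partial_x),\quad D_2=\omega\eta\frac SR(r\partial_s-s^{-2}\partial_y).$$
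Hence $Df\ll1$ for every word $D$ of bounded length in the $D_i$. Also $\int_G Df=0$ if $D$ is nonempty. By (1), the support of $f$ has measure $O(\omega\xi\eta)$.

*An $L^2$ bound.* Put $\Phi_f(h)=\sum_{\gamma\in\Gamma}f(h^{-1}\gamma)$. This is a function on $\Gamma\backslash G$ with mean $\int_Gf$. We count the $\gamma$ with $h^{-1}\gamma\in\operatorname{supp}f$.

The first column of $h^{-1}\gamma$ is a primitive vector of the unimodular lattice $h^{-1}\mathbb Z^2$, lying in a rectangle $(0,O(R)]\times(0,O(S)]$. There are $O(1+RS)$ such vectors. Indeed, when they are ordered by slope, consecutive ones span nonoverlapping triangles with the origin, each of area at least $1/2$.

Given the first column, the possible values of $x$ differ by integers, leaving $O(1+Z)$ choices. So there are $O(Z+1/Z)$ such $\gamma$, and
$$\|\Phi_{Df}\|_2^2\le\|\Phi_{|Df|}\|_\infty\int_G|Df|\ll(Z+1/Z)\,\omega\xi\eta.$$
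The same bound, multiplied by $Y^{O(1)}$, holds for $\mathcal C\Phi_{Df}$, because $\mathcal C$ is quadratic in the $U_i$ with coefficients $O(Y^{O(1)})$.

Taking adjugates permutes $\mathcal M_N$. Therefore
$$\Psi_{N,f}(h):=T_N\Big(\Phi_f-\int_Gf\Big)(h)=\sum_{m\in\mathcal M_N}f(h^{-1}m/\sqrt N)-\sigma(N)\int_Gf.$$
By (2),
$$\frac1{|\mathcal N|}\sum_{N\in\mathcal N}\|\Psi_{N,Df}\|_2^2\ll X^{1+2\theta}(XY)^\varepsilon(Z+1/Z)\,\omega\xi\eta.\tag{3}$$

*Evaluation at the identity.* For $\mathbf t\in[0,1]^3$ let $k(\mathbf t)=e^{t_0U_0}e^{t_1U_1}e^{t_2U_2}$. Then
$$k(\mathbf t+\mathbf t')=e^{t_0'U_0}e^{t_1'U_1'}e^{t_2'U_2'}k(\mathbf t),$$
where $U_1'=\mathrm{Ad}(e^{t_0U_0})U_1$ and $U_2'=\mathrm{Ad}(e^{t_0U_0}e^{t_1U_1})U_2$. Both are combinations of the $U_i$ with bounded coefficients.

Apply the inequality $|F(0)|\le\int_0^1(|F|+|F'|)$ in each variable to $\Psi_{N,f}(k(\mathbf t)^{-1})$. With Cauchy's inequality this gives
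$$|\Delta_N(f)|^2\ll\sum_D\int_{[0,1]^3}|\Psi_{N,Df}(k(\mathbf t)^{-1})|^2\,d\mathbf t,$$
where $D$ runs over words of length at most $3$. In these coordinates Haar measure is a constant times $\omega^3\xi\eta\,d\mathbf t$.

Since $\xi\eta\le1$, the matrix $k(\mathbf t')^{-1}k(\mathbf t)$ has diagonal entries $O(1)$, upper right entry $O(\xi R/S)$ and lower left entry $O(\eta S/R)$. There are $O(1+\xi R/S+\eta S/R)$ such integer matrices. This bounds the multiplicity of the map $\mathbf t\mapsto\Gamma k(\mathbf t)^{-1}$. Thus
$$|\Delta_N(f)|^2\ll\frac{1+\xi R/S+\eta S/R}{\omega^3\xi\eta}\sum_D\|\Psi_{N,Df}\|_2^2.$$
Now use (3). The factors $\xi\eta$ cancel. ∎

**Lemma 6.** Let $I$ be an interval of length $O(Z)$, and let $Q\ge2$ satisfy $Q^{-2}\le Z$. There is a function $\chi_I$ with $|\chi_I|\le1$ that equals $1_I$ at all rationals of denominator at most $Q$, and outside two intervals of length $Q^{-2}$ containing the endpoints of $I$. It is a sum of $O(\log(2+Q^2Z))$ bumps with widths in $[Q^{-2},Z]$.

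*Proof.* Put $w=Q^{-2}$, and write $1_I=1_H-1_{H'}$ with half-lines $H,H'$ unbounded to the right. Take the two consecutive fractions of denominator at most $Q$ of which only the larger lies in $H$. They are at least $w$ apart. So the closed interval between them contains an interval $[a,a+w]$ containing the endpoint of $H$. Choose $a'$ likewise for $H'$.

Fix a smooth nondecreasing $h$ with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$. Set
$$\chi_I(x)=h\Big(\frac{x-a}w\Big)-h\Big(\frac{x-a'}w\Big).$$
Each difference $h(\frac{x-a}{2^iw})-h(\frac{x-a}{2^{i+1}w})$ is a bump of width $2^iw$. Telescope both terms of $\chi_I$ up to the largest $k$ with $2^kw\le Z$. Since $a-a'\ll Z$, what remains is one bump of width $Z$. ∎

We also fix a smooth $\rho\ge0$, supported in $[1/2,2]$, with $\sum_{i\in\mathbb Z}\rho(2^{-i}r)=1$ for $r>0$. Dyadic parameters will run over $R_02^{\mathbb Z}$, where $R_0=(2X)^{-1/2}$. At a point $m/\sqrt N\in G^+$ with $N\in\mathcal N$ we have
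$$r,s\ge R_0,\qquad\text{and either } r=s\text{ or }|r-s|\ge R_0.\tag{4}$$

## 3. Upper bounds for smallest denominators

For $\alpha<\beta$ define
$$f_{\alpha,\beta}=\min(r,s)\,1_{x\le\alpha}\,1_{y>\beta},\qquad A_N(\alpha,\beta)=\sqrt N\,\Sigma_N(f_{\alpha,\beta}).$$
Let $A_N^*(\alpha,\beta)$ be the same sum restricted to matrices with primitive first column. Extracting the gcd of that column gives
$$A_N(\alpha,\beta)=\sum_{d\mid N}d\,A^*_{N/d}(d\alpha,d\beta),\qquad A^*_N(\alpha,\beta)=\sum_{d\mid N}\mu(d)\,d\,A_{N/d}(d\alpha,d\beta).\tag{5}$$
We claim that
$$\sum_{j=1}^Nq\Big(t+\frac jN,\delta\Big)=N+A_N^*(\alpha,\beta),\qquad \beta=Nt,\quad\alpha=\beta-N\delta.\tag{6}$$

As in [BM], the smallest denominator of an interval is $1$ plus the number of $k\ge1$ for which the interval misses the Farey fractions of order $k$. Reduced fractions $a/r<b/s$ are consecutive of order $k$ exactly when $br-as=1$ and $\max(r,s)\le k<r+s$. This allows $\min(r,s)$ values of $k$.

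Put $u=Na-jr$ and $v=Nb-js$. The $j$-th interval lies in $(a/r,b/s)$ exactly when $u/r\le\alpha$ and $v/s>\beta$. For fixed coprime $r,s$, the map $(a,b,j)\mapsto(u,v)$ is a bijection onto the integer solutions of $rv-su=N$. This proves (6).

Let $\ell=\beta-\alpha$. By (1), with $r=\sqrt P e^{-w}$ and $s=\sqrt P e^{w}$,
$$\int_Gf_{\alpha,\beta}=\frac2{\zeta(2)}\int_0^{1/\ell}\sqrt P\Big(\frac1P-\ell\Big)dP=\frac{16}{\pi^2}\ell^{-1/2}.$$
Since $\sum_{d\mid N}\mu(d)\sigma(N/d)=N$, equations (5) and (6) give the exact formula
$$E(N;t,\delta)=N+\sum_{d\mid N}\mu(d)\sqrt{Nd}\;\Delta_{N/d}(f_{d\alpha,d\beta}).\tag{7}$$

**Proposition 7.** With $L=1+1/(\beta-\alpha)$, we have $\|\Delta_N(f_{\alpha,\beta})\|_{\mathcal N}\ll X^{1/2+\theta+\varepsilon}L^{1+\varepsilon}$.

*Proof.* On the support, $rs\le L$. Split $f_{\alpha,\beta}$ into blocks by inserting $\rho(r/R)\rho(s/S)$. By (4), the blocks with $\min(R,S)<R_0$ contribute nothing to $\Sigma_N$. Their total integral is
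$$\ll\int_0^{R_0}\int_r^{L/r}\frac{ds}s\,dr\ll R_0\log(2XL),$$
which is acceptable after multiplication by $\sigma(N)$.

There remain $O(\log^2(2XL))$ blocks, with $R,S\ge R_0$ and $RS\le4L$. In such a block $y-x\le4Z$. The slope conditions may therefore be written $x\in I=[\alpha-4Z,\alpha]$ and $y\in J=(\beta,\beta+4Z]$.

The slopes of the points $m/\sqrt N$ in the block have denominators at most $Q=16XL$. Replace $1_I,1_J$ by $\chi_I,\chi_J$ from Lemma 6. This leaves $\Sigma_N$ unchanged and changes the integral by $O(\min(R,S)RS\,Q^{-2})=O(X^{-2})$. Now expand $\chi_I$ and $\chi_J$ into bumps.

If $R/S\notin(1/4,4)$, then $\min(r,s)$ is smooth on the block. Each resulting term is $\min(R,S)$ times a piece with $\omega=1$.

Otherwise write
$$\min(r,s)=\frac{r+s}2-\frac12\sum_K|r-s|\,\rho(|r-s|/K),$$
with $K\ll R$ dyadic. The first term again gives $R$ times pieces with $\omega=1$. The terms with $K<R_0$ contribute nothing to $\Sigma_N$, by (4), and $O(R_0^2RZ)=O(R_0)$ to the integral. Each other term gives $K$ times pieces with $\omega=\min(1,K/R)$.

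In every case the coefficient of the piece, multiplied by $\omega^{-1}$, is $O(\min(R,S))$. We may take $Y=(2XL)^{O(1)}$. By Proposition 5, each term contributes
$$\ll X^{1/2+\theta}(XL)^\varepsilon\sqrt{RS}\,\Big(\frac1{RS}+RS\Big)^{1/2}\ll X^{1/2+\theta}(XL)^\varepsilon L.$$
There are $O(\log^5(2XL))$ terms. ∎

**Proof of Theorem 1.** Apply Proposition 7, with $\mathcal N=\{N/d\}$, to each term of (7). This gives
$$E(N;t,\delta)\ll N^{1+\Theta+\varepsilon}\big(1+1/(N\delta)\big)^{1+\varepsilon}.\qquad∎$$

## 4. Proof of Theorem 2

By (7), Cauchy's inequality and the mean-square case of Proposition 7,
$$\sum_{N\le X}E(N)^2\ll X^3+X^{1+\varepsilon}\sum_{d\le X}d\sum_{M\le X/d}|\Delta_M(f_{-d,0})|^2\ll X^{3+\varepsilon}.$$

For the lower bounds, take $(\alpha,\beta)=(-1,0)$ in (6). Then $S(N)-N$ is the sum of $\min(r,s)$ over the solutions of
$$N=rs+rv+su',\qquad r,s,v\ge1,\quad u'\ge0,\quad(r,s)=1.$$
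Sum the geometric series in $v,u'$ and symmetrize in $r,s$. For $z>0$ this gives
$$\sum_N(S(N)-N)e^{-Nz}=\frac14\sum_{(r,s)=1}\min(r,s)\,e^{-zrs}\Big(\coth\frac{zr}2\coth\frac{zs}2-1\Big).$$
From $0\le\coth a-1/a\le\min(1,a/3)$ we get
$$\coth a\coth b-1\le\frac1{ab}+\frac a{3b}+\frac b{3a}.$$
Also $\min(r,s)(r/s+s/r)\le r+s$, and $\sum_{n\ge1} ne^{-na}\le a^{-2}$. Hence
$$\sum_NS(N)e^{-Nz}\le z^{-2}\Big(1+B(z)+\frac{\zeta(2)}6\Big),\qquad B(z)=\sum_{(r,s)=1}\frac{e^{-zrs}}{\max(r,s)}.\tag{8}$$

The Mellin transform of $B$ is $\Gamma(w)F(w)$, where
$$\zeta(1+2w)F(w)=2\sum_{r\ge1}r^{-w}\Big(\frac{r^{-1-w}}2+\sum_{s>r}s^{-1-w}\Big)=\frac{2\zeta(2w)}w+F_0(w).$$
By Euler–Maclaurin summation, $F_0$ is holomorphic and of polynomial growth in $\Re w\ge-1/4$. Recall that $1/\zeta$ is holomorphic and of polynomial growth on $\Re w\ge1$. So in $\Re w\ge0$ the only pole of $F$ is at $1/2$, with residue $2/\zeta(2)$, and $F(0)=4\zeta(0)=-2$.

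Move the inversion contour to the imaginary axis, indented to the left of $0$. The Riemann–Lebesgue lemma gives
$$B(z)=\frac{2\sqrt\pi}{\zeta(2)}z^{-1/2}-2+o(1)\qquad(z\to0).$$
On the other hand,
$$\frac{16}{\pi^2}\sum_NN^{3/2}e^{-Nz}=\frac{2\sqrt\pi}{\zeta(2)}z^{-5/2}+O(z^{-3/2}).$$
Therefore (8) yields
$$\sum_NE(N)e^{-Nz}\le\Big(\frac{\pi^2}{36}-1+o(1)\Big)z^{-2}.$$
This proves the assertion about the lower limit.

Finally take $z=X^{\varepsilon-1}$. The terms $N>X$ are negligible, and Cauchy's inequality gives $\sum_{N\le X}E(N)^2\gg z^{-3}=X^{3-3\varepsilon}$. ∎

## 5. Proof of Theorem 3

By Theorems 1 and 2, the upper limit lies in $[1,1+\Theta]$. It remains to show that if $\vartheta\ge0$ and $E_\kappa(N)\ll N^{1+\vartheta}$, then $\Theta\le\vartheta$.

Suppose instead that some Maass form and some prime $p$ satisfy
$$|\lambda_\pi(p)|>p^\vartheta+p^{-\vartheta}\ge2.\tag{9}$$
Let $\mathcal H_\pi\subset L^2(\Gamma\backslash G)$ be the representation generated by this form, and let $\Pi$ be the orthogonal projection onto it. By strong multiplicity one, $\mathcal H_\pi$ is a full joint eigenspace of the Hecke operators.

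Put $n(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}$ and $a(c)=\mathrm{diag}(c^{1/2},c^{-1/2})$. For $V\in C_c^\infty(0,\infty)$ define
$$\mathcal L_V(\Psi)=\int_0^\infty\!\!\int_0^1\Psi(n(t)a(c))\,e(-t)\,\overline{V(c)}\,dt\,\frac{dc}c.$$
We use the following standard facts about the Kirillov model; see [BH, §§2 and 4]. To each $V$ there corresponds a smooth vector $\phi_V\in\mathcal H_\pi$, bounded together with all its right derivatives, such that:

- **(K1)** $\mathcal L_V(\Psi)=C_\pi\langle\Psi,\phi_V\rangle$ for smooth $\Psi\in\mathcal H_\pi$, with a constant $C_\pi>0$.
- **(K2)** The Lie algebra acts on the vectors $\phi_V$ through differential operators applied to $V$.
- **(K3)** At the identity, $\phi_V(\mathrm{id})=\sum_{m\ge1}\lambda_\pi(m)m^{-1/2}V(m)$.

Choose neighbourhoods $\mathcal U\subset\mathbb R^2$ of the point $(0,1)$ and $\mathcal V\subset(0,2)$ of $1$, such that $|c(\beta-\alpha)-1|\le\kappa$ whenever $(\alpha,\beta)\in\mathcal U$ and $c\in\mathcal V$. Let $\Omega\in C_c^\infty(\mathcal U)$ and $V\in C_c^\infty(\mathcal V)$ be arbitrary. Write $Pf(g)=\sum_{\gamma\in\Gamma}f(\gamma g)$, and put
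$$f_\Omega=\min(r,s)\,\Omega(x,y),\qquad \Phi=(T_p-2\sqrt p)\,Pf_\Omega.$$

**Step 1: $\mathcal L_V(T_N\Phi)\ll N^{1/2+\vartheta}$.** We have
$$f_\Omega=-\iint\Omega_{xy}(\alpha,\beta)\,f_{\alpha,\beta}\,d\alpha\,d\beta$$
and
$$T_NPf_{\alpha,\beta}(n(t)a(c))=(c/N)^{1/2}A_N(c\alpha-t,c\beta-t).$$
Expand $A_N$ by (5). A term with $d>1$ has period $1/d$ in $t$, so it integrates to zero against $e(-t)$. By (6) and our hypothesis, the term $d=1$ is a quantity independent of $t$ plus $O(N^{1+\vartheta})$. Thus $\mathcal L_V(T_NPf_\Omega)\ll N^{1/2+\vartheta}$, and the Hecke relations give the claim.

**Step 2: $\Phi\in H^1$.** Here $H^1$ is the Hilbert space of functions in $L^2(\Gamma\backslash G)$ whose first right derivatives are in $L^2$. The Hecke operators preserve $H^1$.

Write $f_\Omega=f_0+f_1+f_2$, where $f_1=r\chi(r)\Omega$ and $f_2=s\chi(s)\Omega$, and $\chi$ is a smooth cutoff with small support, equal to $1$ near $0$. Since $rs\asymp1$ on the support, $f_0$ is Lipschitz and compactly supported. So $Pf_0\in H^1$.

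Put $z=rs$. The function $f_1$ belongs to the class of functions
$$f=r\,F(x,z,r),\qquad F\in C_c^\infty(\mathbb R\times(0,\infty)\times\mathbb R).$$
This class is stable under right derivatives, since along any right flow $\dot r/r$, $\dot x$ and $\dot z/z$ are polynomials in $x$ and $y=x+1/z$. For $f$ in the class, define a function of the first row by
$$h_f(r,u)=\int_{\mathbb R}f\left(\begin{pmatrix}1&0\\t&1\end{pmatrix}g\right)dt=\frac1r\int F(x,z,r)\,dz.$$
For a function $h$ on $\mathbb R^2\setminus\{0\}$, let $\mathcal E_h(g)=\sum_{\mathbf w}h(\mathbf wg)$, summed over primitive $\mathbf w\in\mathbb Z^2$.

Group the terms of $Pf$ by the first row of $\gamma$. Each group has the form
$$\sum_{k\in\mathbb Z}rF(x,z+kr^2,r)=h_f(r,u)+O(1).$$
A unimodular lattice has $O(1)$ primitive vectors in a fixed bounded set. Hence $Pf-\mathcal E_{h_f}$ is bounded. These constructions commute with right derivatives, so $Pf-\mathcal E_{h_f}\in H^1$.

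Now let $h=h_{f_1}$. It is smooth away from $0$, has bounded support, and is homogeneous of degree $-1$ near $0$. A primitive lattice vector $\mathbf w$ lies in exactly one sublattice of index $p$, and $p\mathbf w$ is primitive in the other $p$. Hence $(T_p-2\sqrt p)\mathcal E_h=\mathcal E_{\tilde h}$, where
$$\tilde h(\mathbf w)=h(\mathbf w/\sqrt p)+p\,h(\sqrt p\,\mathbf w)-2\sqrt p\,h(\mathbf w).$$
By homogeneity, $\tilde h\in C_c^\infty(\mathbb R^2\setminus\{0\})$. So $\mathcal E_{\tilde h}$ and its derivatives are bounded, and $(T_p-2\sqrt p)Pf_1\in H^1$. The same argument with the second row handles $f_2$.

**Step 3: $\mathcal L_V(\Pi\Phi)=0$.** The functional $\mathcal L_V$ integrates over a compact part of a hypersurface. By the Sobolev trace theorem it is bounded on $H^1$.

The operators $l^{-1/2}T_l$, for $l$ prime, are commuting bounded self-adjoint operators on $H^1$. The spectral theorem therefore gives a finite complex measure $\nu$ on a product of compact intervals, with coordinates $\lambda_l$, such that
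$$\mathcal L_V\big(F((l^{-1/2}T_l)_l)\,\Phi\big)=\int F\,d\nu$$
for every polynomial $F$. Since $\Pi$ commutes with right derivatives, it is also an orthogonal projection on $H^1$. So the mass of $\nu$ at the point $(\lambda_\pi(l))_l$ is $\mathcal L_V(\Pi\Phi)$.

Let $F$ be a polynomial in the $\lambda_l$ with $l\ne p$. It corresponds to a finite combination of operators $T_M$ with $p\nmid M$. We have
$$\sum_{k\ge0}p^{-k/2}T_{p^k}w^k=(1-p^{-1/2}T_pw+w^2)^{-1}.$$
By Step 1, the Taylor series at $w=0$ of
$$\int\frac{w\,F\,d\nu}{1-\lambda_pw+w^2}=\int\frac{F\,d\nu}{(w+1/w)-\lambda_p}$$
therefore converges for $|w|<p^{-\vartheta}$.

Let $\nu_F$ be the image of $F\nu$ on the $\lambda_p$-axis. We have shown that its Cauchy transform extends holomorphically across the real points of modulus greater than $p^\vartheta+p^{-\vartheta}$. By Stieltjes inversion, $\nu_F$ vanishes there.

In view of (9), every such $F$ has integral zero over the fibre $\{\lambda_p=\lambda_\pi(p)\}$. By the Stone–Weierstrass theorem, $\nu$ vanishes on that fibre. In particular $\mathcal L_V(\Pi\Phi)=0$.

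**Step 4: the contradiction.** By density, (K1) holds on $\mathcal H_\pi\cap H^1$. As $f_\Omega$ is integrable and $\phi_V$ is bounded, we may unfold to get
$$0=\langle\Phi,\phi_V\rangle=\sqrt p\,(\lambda_\pi(p)-2)\int_Gf_\Omega\overline{\phi_V}.$$
By (9), the last integral vanishes for every $\Omega$. Use (1) and let $\Omega$ concentrate at $(x,y)=(0,1)$. The matrices with these slopes are $e^{tH}\gamma_0$, where $H=\mathrm{diag}(1,-1)$ and $\gamma_0=\begin{pmatrix}1&0\\1&1\end{pmatrix}\in\Gamma$. With $H'=\gamma_0^{-1}H\gamma_0$ we obtain
$$\int_{\mathbb R}e^{-|t|}\phi_V(e^{tH'})\,dt=0\qquad\text{for all }V\in C_c^\infty(\mathcal V).$$
By (K2), we may replace $\phi_V$ here by $(1-H'^2)\phi_V$, where $H'$ acts as a right derivative. Two integrations by parts then give $2\phi_V(\mathrm{id})=0$. But (K3) gives $\phi_V(\mathrm{id})=V(1)$, and we may choose $V(1)\neq0$. This contradiction proves Theorem 3. ∎

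## 6. Euclid's algorithm

**Proposition 8.** Let $I,J$ be nonempty intervals with $C^{-1}\le y-x\le C$ on $I\times J$. Put
$$H_N=\Sigma_N\big(1_I(x)1_J(y)\big),\qquad A=\frac1{\zeta(2)}\iint_{I\times J}\frac{dx\,dy}{(y-x)^2}.$$
There is a constant $B=B(I,J)$ such that
$$\Big\|H_N-\sum_{d\mid N}d\Big(A\log\frac{d^2}N+B\Big)\Big\|_{\mathcal N}\ll_{C,\varepsilon}X^{1/2+\theta+\varepsilon}.$$

*Proof.* Take a smooth $\chi$ on $(0,\infty)$ with $\chi(w)+\chi(1/w)=1$ and $\chi(w)=0$ for $w\ge2$. Exchanging the rows and negating the second column preserves $\mathcal M_N$, swaps $r$ and $s$, and replaces $(I,J)$ by $(-J,-I)$. So it suffices to prove the formula for $\Sigma_N(f)$ with $A/2$ in place of $A$, where
$$f=\chi(r/s)\,1_I(x)\,1_J(y).$$

The first row of a counted matrix is $d(b,a)$, with $(a,b)=1$, $b\ge1$ and $d\mid N$. Then $r=db/\sqrt N$ and $x=a/b$, and $s$ runs over a progression of step $r/d$. Replacing the sum over $s$ by the corresponding integral turns $\Sigma_N(f)$ into
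$$M_N(f)=\sum_{d\mid N}\frac Nd\sum_{\substack{b\ge1,\ a\in\mathbb Z\\(a,b)=1}}\frac1{b^2}K_f\Big(\frac ab,\frac{db}{\sqrt N}\Big),\qquad K_f(x,r)=\int\frac{f\,dy}{(y-x)^2}.\tag{10}$$
We use two elementary estimates. For compactly supported $K$ of bounded variation, and for all $T>0$,
$$\sum_{(a,b)=1}K(a/b)=\varphi(b)\int K+O\big(\tau(b)\operatorname{Var}K\big),\tag{11}$$
$$\sum_{b\le T}\frac{\varphi(b)}{b^2}=\frac{\log T}{\zeta(2)}+c_0+O\Big(\frac{\log(2+T)}T\Big).\tag{12}$$

*Evaluation of $M_N(f)$.* Put $T=\sqrt N/d$. The function $K_f$ has variation $O(1)$ in $x$. It is independent of $r$ for small $r$, and vanishes for large $r$. Its integral $k(r)=\int K_f\,dx$ is smooth, with $k(0)=\zeta(2)A$.

Apply (11) to the inner sum of (10). The remainder for a given $b$ is $O(\tau(b))$, and is independent of $T$ once $b/T$ is small. So the remainders contribute a constant plus $O(T^{-1}\log(2+T))$.

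By (12) and partial summation, the main terms contribute $A\log T$ plus a constant, with the same error. Replacing $d$ by $N/d$, we find
$$M_N(f)=\sum_{d\mid N}d\Big(\frac A2\log\frac{d^2}N+B_1\Big)+O(N^{1/2+\varepsilon})$$
for a constant $B_1$.

*Comparison of $\Sigma_N(f)$ with $M_N(f)$.* Multiply $f$ by a smooth function of $rs$, compactly supported in $(0,\infty)$ and equal to $1$ on $[C^{-1},C]$. This does not change $f$. Then insert $\rho(r/R)$. Only $R_0\le R\ll1$ contributes to either sum, and we take $S=1/R$ and $Z=1$.

Apply Lemma 6 to $I$ and $J$, with $Q$ a large constant times $X$. This leaves $\Sigma_N$ unchanged. In each block it changes the values of $K_f$ occurring in (10) by $O(Q^{-2})$, and hence changes $M_N$ by $O(1)$. We are left with $O(\log^3(2X))$ pieces $\tilde f$, all with $\omega=1$.

Suppose first that $\eta S/R>X^\varepsilon$. For a fixed first row, $s\mapsto\tilde f$ is a bump of width $\eta S$, while the progression has step at most $2R$. Poisson summation replaces the sum by the integral with error $O(X^{-2})$. There are $O(X)$ first rows, so $\Sigma_N(\tilde f)-M_N(\tilde f)\ll1$.

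Suppose now that $\eta S/R\le X^\varepsilon$. Proposition 5 gives $\|\Delta_N(\tilde f)\|_{\mathcal N}\ll X^{1/2+\theta+\varepsilon}$. The function $K_{\tilde f}$ is supported on $r\asymp R$ and has variation $O(\eta)$ in $x$. Its integral over $x$ has variation $O(\eta)$ in $r$. By (11), (12) and (1), the inner sum of (10) is
$$\int_G\tilde f+O\Big(\frac{\eta X^\varepsilon}{RT}\Big).$$
Since $\eta/R=\eta S\le RX^\varepsilon\ll X^\varepsilon$, this gives
$$M_N(\tilde f)=\sigma(N)\int_G\tilde f+O(X^{1/2+\varepsilon}).$$

In both cases $\|\Sigma_N(\tilde f)-M_N(\tilde f)\|_{\mathcal N}\ll X^{1/2+\theta+\varepsilon}$, as required. ∎

**Proof of Theorem 4.** We use Heilbronn's correspondence [H]. Let $b_0=N$, $b_1=a,\dots,b_n=1$ be the remainders in Euclid's algorithm. Let $q_i$ be the denominators of the convergents, with $q_0=1$ and $q_{-1}=0$. For $0\le i<n$,
$$[0;a_{i+1},\dots,a_n]=\frac{b_{i+1}}{b_i},\qquad N=q_ib_i+q_{i-1}b_{i+1}.$$
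Conversely, a sequence $a_1,\dots,a_i$ of positive integers and a coprime pair $b>b'\ge1$ with $N=q_ib+q_{i-1}b'$ determine exactly one pair $(a,i)$.

The values $(q_i,q_{i-1})=(1,0)$ and $(1,1)$ each arise from one sequence. Every coprime pair $q>q'\ge1$ arises from two, corresponding to the two continued fraction expansions of $q/q'$. Therefore
$$\sum_{(a,N)=1}n_z(a/N)=2H_N^*+\Big(z+\frac z{1+z}\Big)\varphi(N)+O(\tau(N)),\tag{13}$$
where $H_N^*$ counts the matrices $\begin{pmatrix}b&-b'\\ q'&q\end{pmatrix}\in\mathcal M_N$ with primitive rows and
$$0<b'<b,\qquad b'\le zb,\qquad 0<q'<q.$$

Multiply on the right by $\begin{pmatrix}2&1\\1&1\end{pmatrix}$. These inequalities become $r,s>0$, $x\in I$, $y\in J$, where
$$I=\Big[\frac{1-z}{2-z},\frac12\Big)\setminus\{0\},\qquad J=\Big(\frac23,1\Big).$$
Proposition 8 applies with $C=6$, and direct integration gives $A=\log(1+z)/\zeta(2)$.

Möbius inversion in each row gives $H^*=\mu*\mu*H$. We have $\mu*\mu*\sigma=\varphi$. Convolving $\sum_{d\mid N}d\log(d^2/N)$ with $\mu*\mu$ gives $\varphi(N)\log N$, because
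$$\frac{\zeta(w-1)\zeta'(w)-\zeta'(w-1)\zeta(w)}{\zeta(w)^2}=-\Big(\frac{\zeta(w-1)}{\zeta(w)}\Big)'.$$
Let $e_N$ denote the error in Proposition 8. Then
$$H_N^*=\varphi(N)(A\log N+B)+O\Big(N^\varepsilon\sum_{d\mid N}|e_{N/d}|\Big).$$
The individual case of Proposition 8 bounds this last error by $O(N^{1/2+\Theta+\varepsilon})$. By the mean-square case and Cauchy's inequality, the sum of its squares over $N\le X$ is
$$\ll X^\varepsilon\sum_{d\le X}(X/d)^2\ll X^{2+\varepsilon}.$$
Insert these bounds in (13) and divide by $\varphi(N)\gg N^{1-\varepsilon}$, summing dyadically for the second assertion. ∎
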